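\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\sing}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ptop}{\partial_{\rm top}}
\newcommand{\Int}{{\rm Int}_{\rm top}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\ncRCD}{ncRCD}
\DeclareMathOperator{\CD}{CD}

\begin{document}

\title{A short proof of the equivalence of intrinsic and extrinsic boundary under lower curvature bounds}
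\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kapovitch and Zhu which identify the topological boundary of a full-dimensional Alexandrov or noncollapsed $\RCD(K,N)$ subspace with its intrinsic boundary. One argument covers both cases, and it shows that the Lipschitz assumption in the $\RCD$ case is unnecessary. We then apply the method to obtain invariance of domain for noncollapsed $\RCD(K,N)$ spaces away from their boundaries.
\end{abstract}

\section{Introduction}

Spaces with a lower curvature bound have a boundary that is defined intrinsically, through tangent cones. For an Alexandrov space $X$, always assumed complete, geodesic and finite dimensional, the definition is due to Burago, Gromov and Perelman \cite{BGP92}, and we write $\F X$ for this boundary. For a noncollapsed $\RCD(K,N)$ space $X$, or $\ncRCD(K,N)$ space, De Philippis and Gigli \cite{DPG18} defined a boundary $\partial X$ by means of the singular strata, see \eqref{eq:DPG}.

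The closure of an open set $\Omega\subset X$ also has an extrinsic boundary, namely its topological boundary $\ptop\bar\Omega=\bar\Omega\setminus\Int(\bar\Omega)$, where $\Int$ is the interior in $X$. Let $\dist_\Omega$ be the length metric of $\Omega$, extended to $\bar\Omega$ by continuity. Kapovitch and Zhu \cite{KZ22} proved that the two boundaries agree when $(\bar\Omega,\dist_\Omega)$ has a lower curvature bound of its own. The purpose of this paper is to give a simpler proof of their two main theorems. The first is \cite[Theorem 1.1]{KZ22}.

\begin{theorem}\label{thm:alex}
Let $\Omega$ be an open subset of an $N$-dimensional Alexandrov space $(X,\dist_X)$, with $\Omega=\Int(\bar\Omega)$ and $\bar\Omega\cap\F X=\varnothing$. If $(\bar\Omega,\dist_\Omega)$ is an Alexandrov space, then
\begin{enumerate}
\item\label{it:1} $\ptop\bar\Omega=\F\bar\Omega$;
\item\label{it:2} minimizing geodesics of $(\bar\Omega,\dist_\Omega)$ with both endpoints in $\Omega$ are local geodesics of $X$;
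\item\label{it:3} all minimizing geodesics of $(\bar\Omega,\dist_\Omega)$ are quasigeodesics of $X$.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem 1.3]{KZ22}, where it is assumed in addition that every point of $\ptop\bar\Omega$ has a neighborhood on which $\dist_\Omega\le C\dist_X$ for some $C$. We do not need this assumption.

\begin{theorem}\label{thm:rcd}
Let $\Omega$ be an open subset of a $\ncRCD(K,N)$ space $(X,\dist_X,\haus^N_X)$, with $\Omega=\Int(\bar\Omega)$ and $\bar\Omega\cap\partial X=\varnothing$. If $(\bar\Omega,\dist_\Omega)$, equipped with its own $N$-dimensional Hausdorff measure, is an $\RCD(K,N)$ space, then $\ptop\bar\Omega=\partial\bar\Omega$.
\end{theorem}

The difficulty in both theorems is to show that a point outside the intrinsic boundary is topologically interior, even if it is singular. In \cite{KZ22} this is done in two different ways. The Alexandrov case rests on Perelman's conical neighborhoods and on a cohomological invariance of domain theorem for stratified spaces, which follows an argument of Belegradek, Ivanov and Petrunin (see \cite[Section 3]{KZ22}). In the $\RCD$ case, Deng's work on H\"older continuity of tangent cones \cite{Deng20} provides a point of $\ptop\bar\Omega$ that is regular in $X$. A contradiction then comes from a comparison of densities and an iterated blow-up, which uses the Lipschitz assumption and the boundary theory of \cite{BNS22}.

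We replace all of these steps by a dimension count. By Brouwer's theorem, a point that is regular in both $X$ and $\bar\Omega$ is topologically interior. So, away from the intrinsic boundaries, $\ptop\bar\Omega$ lies in the union of two singular sets of codimension at least $2$. A set this small cannot separate the inside of $\bar\Omega$ from the outside. This proves Theorem \ref{thm:rcd}, and since no Lipschitz assumption is left to check, the Alexandrov case follows from it. The only ingredient that we add to the basic structure theory is a separation lemma, whose short proof is included.

The pieces of this argument have precedents. The use of Brouwer's theorem at manifold points comes from Step 3 of the proof of \cite[Theorem 1.3]{KZ22}, where it gives a codimension $2$ bound near the chosen regular point. Our observation is that such a bound is already a contradiction, and that no regular point has to be found first. That closed $\haus^{N-1}$-null sets do not disconnect is known from Cheeger--Colding \cite[Section 3]{CC00} and Kapovitch--Mondino \cite[Appendix A]{KM21}. The closest argument we know is that of Li, Pasqualetto and Qian \cite[Lemma 3.8]{LPQ26}, following Li and Wang \cite{LW14}. They show that a measure-preserving $1$-Lipschitz map of $\ncRCD(K,N)$ spaces is open on the interior, by combining openness at regular points with a dimension comparison along geodesics. Our proof has the same outline, with injectivity in place of measure preservation. The latter is not available to us, because the two Hausdorff measures on $\ptop\bar\Omega$ are not known in advance to agree.

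Section \ref{sec:prelim} states the standard results that we use, and section \ref{sec:sep} contains the separation lemma. Theorems \ref{thm:rcd} and \ref{thm:alex} are proved in section \ref{sec:equi}. In section \ref{sec:app}, which is not needed for these proofs, we extend the argument to arbitrary continuous injective maps.

\section{Preliminary}\label{sec:prelim}

Geodesics are minimizing and have constant speed. The open ball of radius $r$ about $x$ is $B_r(x)$, with a superscript to indicate the space when necessary.

\subsection{Structure theory for $\ncRCD(K,N)$ spaces}

A $\ncRCD(K,N)$ space is an $\RCD(K,N)$ space whose reference measure is $\haus^N$. As usual it is proper and geodesic, and the measure has full support. Let $\sing^k(X)$ be the set of points at which no tangent cone splits off a factor $\R^{k+1}$, with $\sing^{-1}(X)=\varnothing$. The points outside $\sing^{N-1}(X)$ are the regular points, and
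\begin{equation}\label{eq:DPG}
\partial X:=\overline{\sing^{N-1}(X)\setminus\sing^{N-2}(X)}.
\end{equation}
A \emph{manifold point} is a point with an open neighborhood homeomorphic to $\R^N$.

\begin{theorem}\label{thm:structure}
Let $X$ be a $\ncRCD(K,N)$ space.
\begin{enumerate}
\item\label{it:bishop} $\haus^N(B_s(x))\le C(K,N)s^N$ for all $x\in X$ and $s\le1$.
\item\label{it:dim} $\dim_{\haus}\sing^k(X)\le k$ for $0\le k\le N-1$.
\item\label{it:reif} Every regular point is a manifold point.
\end{enumerate}
\end{theorem}

Item \ref{it:bishop} is the Bishop inequality of \cite{DPG18}, and item \ref{it:dim} is \cite[Theorem 1.8]{DPG18}. Item \ref{it:reif} follows from the Reifenberg theorem of Cheeger and Colding \cite{CC97}, see \cite[Theorem 1.7, Corollary 2.14]{KM21}. In view of \eqref{eq:DPG}, items \ref{it:dim} and \ref{it:reif} give
\begin{equation}\label{eq:codim2}
\haus^{N-1}(\sing^{N-2}(X))=0,\quad\text{and all points outside $\partial X\cup\sing^{N-2}(X)$ are manifold points.}
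\end{equation}
At manifold points we can apply Brouwer's invariance of domain in charts. We use it in the following form.

\begin{theorem}[Brouwer]\label{thm:brouwer}
Let $X,Y$ be $\ncRCD(K,N)$ spaces, $U\subset Y$ open, and $f:U\to X$ continuous and injective. If $y\in U$ and $f(y)$ are manifold points, then $f(y)\in\Int f(U)$.
\end{theorem}

The next statement is Rajala's density bound for Wasserstein geodesics in $\CD(K,N)$ spaces \cite[Theorem 1.3]{Raj12}, applied to the normalized restrictions of $\haus^N$ to $A_0$ and $A_1$.

\begin{proposition}\label{prop:plan}
Let $A_0,A_1$ be bounded Borel sets of positive measure in a $\ncRCD(K,N)$ space $X$. There are a constant $C$ and a Borel probability measure $\pi$, concentrated on geodesics $\gamma:[0,1]\to X$ from $A_0$ to $A_1$, such that
\[
\pi\{\gamma:\gamma(t)\in B\}\le C\haus^N(B)\qquad\text{for all $t\in[0,1]$ and all Borel sets $B\subset X$.}
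\]
\end{proposition}

\subsection{Structure theory of Alexandrov spaces}

Let $X$ be an $N$-dimensional Alexandrov space of curvature at least $\kappa$. For $N=1$, $\F X$ is the manifold boundary. For $N\ge2$, it is the set of points whose space of directions has nonempty boundary. A quasigeodesic is a unit speed curve along which distance functions satisfy the same differential concavity inequalities as they do along geodesics. This is a local condition, so unit speed local geodesics are quasigeodesics. We use the following facts.

\begin{itemize}
\item[(A1)] $(X,\dist,\haus^N)$ is a $\ncRCD((N-1)\kappa,N)$ space \cite{Pet11,ZZ10,KMS01}.
\item[(A2)] $\F X$ is closed (\cite{Per91}, see also \cite[Section 4.1]{Pet07}).
\item[(A3)] Geodesics do not branch \cite{BGP92}, and the tangent cones at any two interior points of a geodesic are isometric \cite{Pet98}.
\item[(A4)] A uniform limit of quasigeodesics is a quasigeodesic (\cite{PP95}, \cite[Section 5.1]{Pet07}).
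\end{itemize}

The tangent cone at a point of $\sing^{N-1}(X)\setminus\sing^{N-2}(X)$ is the product of $\R^{N-1}$ with a one-dimensional cone other than $\R$. It is therefore a half-space, and the point lies in $\F X$. Taking closures and using (A2), we get
\begin{equation}\label{eq:incl}
\partial X\subset\F X.
\end{equation}

\subsection{The intrinsic metric}

In both main theorems we assume $\Omega\ne\varnothing$ and write $Y:=(\bar\Omega,\dist_\Omega)$. The symbols $\ptop$ and $\Int$ always refer to the topology of $X$. We need only three properties of $\dist_\Omega$.

\begin{itemize}
\item[(P1)] $\dist_X\le\dist_\Omega$, that is, the inclusion $Y\to X$ is $1$-Lipschitz.
\item[(P2)] For $x\in\Omega$ and small $s$, we have $B^Y_s(x)=B^X_s(x)\subset\Omega$, and the two metrics agree on this ball.
\item[(P3)] $\Omega$ is dense in $Y$.
\end{itemize}

Properties (P1) and (P3) hold by the definition of $\dist_\Omega$. For (P2), choose $s$ with $B^X_{2s}(x)\subset\Omega$. Geodesics of $X$ between points of $B^X_s(x)$ stay in $B^X_{2s}(x)$, so the metrics agree on $B^X_s(x)$. Together with (P1), this shows that the two balls are equal.

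\section{A separation lemma}\label{sec:sep}

As noted in the introduction, the following lemma is a local form of a known fact. We prove it by integrating along the geodesics of Proposition \ref{prop:plan}, as in Rajala's proof of the Poincar\'e inequality \cite{Raj12}.

\begin{lemma}\label{lem:sep}
Let $A$ be a closed subset of a $\ncRCD(K,N)$ space $X$. Suppose that $A\cap B_r(p)$ has nonempty interior and that $E:=\ptop A\cap B_{2r}(p)$ satisfies $\haus^{N-1}(E)=0$. Then $B_r(p)\subset A$.
\end{lemma}

\begin{proof}
Otherwise $A_0:=A\cap B_r(p)$ and $A_1:=B_r(p)\setminus A$ both have nonempty interior, hence positive measure. Take $\pi$ from Proposition \ref{prop:plan}. A geodesic $\gamma:[0,1]\to X$ from $A_0$ to $A_1$ has speed less than $2r$, stays in $B_{2r}(p)$, and meets $E$.

Given $\eps>0$, cover $E$ by at most countably many balls $B_{r_i}(x_i)$ with $r_i\le\min\{r,1/2\}$ and $\sum_i r_i^{N-1}<\eps$. Each such $\gamma$ meets some $B_{r_i}(x_i)$, and then it spends time at least $r_i/(2r)$ in $B_{2r_i}(x_i)$. Thus
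\[
1\le\sum_i\frac{2r}{r_i}\int_0^1\mathbf 1_{B_{2r_i}(x_i)}(\gamma(t))\,dt\qquad\text{for $\pi$-a.e.\ }\gamma.
\]
Integrating with respect to $\pi$ and using the Bishop inequality, we obtain
\[
1\le 2rC\sum_i\frac{\haus^N(B_{2r_i}(x_i))}{r_i}\le C'\sum_i r_i^{N-1}\le C'\eps,
\]
with $C'$ independent of $\eps$. This is false for small $\eps$.
\end{proof}

\section{Equivalence of the two boundaries}\label{sec:equi}

\subsection{$\ncRCD$ case}

\begin{proof}[Proof of Theorem \ref{thm:rcd}]
Since $\ptop\bar\Omega=\bar\Omega\setminus\Omega$, we have to show that $\Omega=Y\setminus\partial Y$.

\smallskip
{\bf Step 1:} $\Omega$ is disjoint from $\partial Y$.

By (P2), $X$ and $Y$ have the same tangent cones at points of $\Omega$. As $\Omega\cap\partial X=\varnothing$, the set $\Omega$ misses $\sing^{N-1}(Y)\setminus\sing^{N-2}(Y)$. Being open in $Y$, it also misses the closure $\partial Y$.

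\smallskip
Now fix $p\in Y\setminus\partial Y$. Choose $\rho>0$ so that the closed ball $D:=\{y:\dist_\Omega(p,y)\le\rho\}$ misses $\partial Y$, and let $S:=\{y:\dist_\Omega(p,y)=\rho\}$. Both sets are compact in $Y$, hence in $X$ by (P1). Since $p\notin S\cup\partial X$, there is $r\in(0,\rho)$ such that $B^X_{2r}(p)$ misses $S\cup\partial X$.

\smallskip
{\bf Step 2:} The set $E:=\ptop D\cap B^X_{2r}(p)$ satisfies $\haus^{N-1}_X(E)=0$.

Let $q\in E$, so that $q\in D\setminus S=B^Y_\rho(p)$. If $q$ were a manifold point of both $X$ and $Y$, Theorem \ref{thm:brouwer} for the inclusion $B^Y_\rho(p)\to X$ would give $q\in\Int D$, contrary to $q\in\ptop D$. As $q$ lies in neither $\partial X$ nor $\partial Y$, it follows from \eqref{eq:codim2} that
\[
E\subset\sing^{N-2}(X)\cup\sing^{N-2}(Y).
\]
Each of these two sets is $\haus^{N-1}$-null in its own space. The $1$-Lipschitz inclusion $Y\to X$ does not increase Hausdorff measure, so both are $\haus^{N-1}_X$-null.

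\smallskip
{\bf Step 3:} $p\in\Omega$.

The set $D\cap B^X_r(p)$ contains $\Omega\cap B^Y_r(p)$, which is nonempty by (P3) and open in $X$ by (P2). By Step 2 and Lemma \ref{lem:sep}, we have $B^X_r(p)\subset D\subset\bar\Omega$. Hence $p\in\Int(\bar\Omega)=\Omega$.
\end{proof}

\subsection{Alexandrov case}

Item \ref{it:1} is a consequence of Theorem \ref{thm:rcd}. We deduce items \ref{it:2} and \ref{it:3} from it by the same reasoning as in \cite{KZ22}.

\begin{proof}[Proof of Theorem \ref{thm:alex}]
By (P2), the Alexandrov space $Y$ has dimension $N$. By (A1), $X$ and $Y$ are then $\ncRCD(K,N)$ spaces for a common $K$, and $\bar\Omega\cap\partial X=\varnothing$ by \eqref{eq:incl}. So Theorem \ref{thm:rcd} applies, and
\[
\ptop\bar\Omega=\partial Y\subset\F Y\subset\bar\Omega\setminus\Omega=\ptop\bar\Omega.
\]
Here the first inclusion is \eqref{eq:incl}. The second holds because $\Omega$ misses $\F X$, and $X$ and $Y$ have the same spaces of directions at points of $\Omega$. This proves item \ref{it:1}, which says that $\Omega=Y\setminus\F Y$.

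For item \ref{it:2}, let $\gamma$ be a nonconstant geodesic of $Y$ with endpoints in $\Omega$. Its interior points near an endpoint lie in $\Omega$, so their tangent cones have no boundary. By (A3) this holds at all its interior points. Hence $\gamma$ is contained in $Y\setminus\F Y=\Omega$, and by (P2) it is a local geodesic of $X$.

For item \ref{it:3}, let $\gamma:[0,\ell]\to Y$ be a unit speed geodesic, and let $0<a<b<\ell$. Since geodesics do not branch, $\gamma|_{[a,b]}$ is the only geodesic of $Y$ from $\gamma(a)$ to $\gamma(b)$. By (P3) there are unit speed geodesics $\gamma_j$ of $Y$ whose endpoints lie in $\Omega$ and converge in $Y$ to $\gamma(a)$ and $\gamma(b)$. By the Arzel\`a--Ascoli theorem and uniqueness, $\gamma_j$ converges uniformly to $\gamma|_{[a,b]}$ in $Y$, and hence in $X$ by (P1). Each $\gamma_j$ is a quasigeodesic of $X$ by item \ref{it:2}, so $\gamma|_{[a,b]}$ is one by (A4). Letting $a\to0$ and $b\to\ell$ completes the proof.
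\end{proof}

\section{An application: invariance of domain}\label{sec:app}

In Step 2 above, the Lipschitz property of the inclusion was needed to keep the singular set of $Y$ small in $X$. For a map that is only continuous, topological dimension can be used instead. We recall two classical facts from \cite[Chapters IV and VII]{HW41}. A separable metric space with $\haus^k=0$ has topological dimension at most $k-1$. A subset of topological dimension at most $N-2$ does not disconnect $\R^N$.

\begin{theorem}\label{thm:inv}
Let $X,Y$ be $\ncRCD(K,N)$ spaces, and let $U\subset Y\setminus\partial Y$ be open. If $f:U\to X\setminus\partial X$ is continuous and injective, then $f(U)$ is open in $X$.
\end{theorem}

\begin{proof}
Fix $p\in U$, a closed ball $D\subset U$ centered at $p$, and the sphere $S$ of the same center and radius. Then $f$ maps $D$ homeomorphically onto the compact set $A:=f(D)$. Choose $r>0$ so that $B:=B_{2r}(f(p))$ misses $f(S)\cup\partial X$, and put $E:=\ptop A\cap B$. It suffices to show that $B_r(f(p))\subset A$.

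We claim first that every point of $A\cap B$ is a limit of points of $\Int A$. Such a point is $f(y)$ with $y\in D\setminus S$. Regular points have full measure, so every neighborhood of $y$ contains an open set $V\subset D\setminus S$ homeomorphic to $\R^N$. The image $f(V)$ has topological dimension $N$, hence positive $\haus^N$-measure, and so it contains a regular point of $X$. This point is in $\Int A$ by Theorem \ref{thm:brouwer}, which proves the claim.

Suppose that $B_r(f(p))\not\subset A$. By the claim and Lemma \ref{lem:sep}, $\haus^{N-1}(E)>0$. So by \eqref{eq:codim2} some $q\in E$ has an open neighborhood $W\subset B$ homeomorphic to $\R^N$. This neighborhood meets $X\setminus A$, and by the claim it meets $\Int A$. Therefore $E\cap W$ disconnects $W$ and has topological dimension at least $N-1$.

On the other hand, $E\cap W$ is homeomorphic to $f^{-1}(E\cap W)\subset D\setminus S$, and by Theorem \ref{thm:brouwer} this preimage contains no manifold point of $Y$. By \eqref{eq:codim2} it is $\haus^{N-1}$-null, so its topological dimension is at most $N-2$. This is a contradiction.
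\end{proof}

\begin{remark}
Theorem \ref{thm:inv} also gives the invariance of domain theorem for Alexandrov spaces \cite[Theorem 3.1]{KZ22}. Let $X,Y$ be $N$-dimensional Alexandrov spaces, let $U\subset Y\setminus\F Y$ be open, and let $f:U\to X$ be continuous and injective. If $\F X=\varnothing$, the theorem applies directly by \eqref{eq:incl}. Otherwise, as in \cite{KZ22}, regard $f$ as a map into the double of $X$, which is an Alexandrov space without boundary \cite{Per91}. Then $f(U)$ is open in the double and lies in one half of it. So it is open in $X$ and disjoint from $\F X$.
\end{remark}

\end{document}
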